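# Imaginaries in separably closed fields of arbitrary imperfection degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit sorts in which separably closed fields of infinite imperfection degree eliminate imaginaries. They are the projective spaces of the vector spaces obtained from the field by direct sums, tensor products and restriction of scalars along Frobenius. We prove corresponding results for differentially closed fields of positive characteristic and for separably closed valued fields of any imperfection degree. No constants are added.

## 1. Introduction

### The problem and previous work

Fix a prime $p$. Let $\mathrm{SCF}_{p,e}$ be the theory of separably closed fields $K$ of characteristic $p$ with $[K:K^p]=p^e$, where $1\le e\le\infty$. Let $\mathrm{SCVF}_{p,e}$ be its expansion by a nontrivial valuation. Let $\mathrm{DCF}_p$ be the theory of differentially closed fields of characteristic $p$.

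None of these theories eliminates imaginaries in the field sort. The best previous results known to me are the following.

* For finite $e$, the theory $\mathrm{SCF}_{p,e}$ eliminates imaginaries after naming a $p$-basis (Delon [De]) or adding higher derivations (Messmer and Wood [MW]).
* For $e=\infty$, Martin-Pizarro and Ziegler record the problem: "Whether there is an explicit expansion of the language of rings in which $\mathrm{SCF}_{p,\infty}$ has elimination of imaginaries is not yet known" [MZ, §4]. Types over real algebraically closed sets are stationary, by Bartnick [Ba], who notes that this is implicit in work of Krupiński.
* Models of $\mathrm{DCF}_p$ have infinite imperfection degree, and I know of no classification of their imaginaries.
* Haskell, Hrushovski and Macpherson [HHM] classified the imaginaries of algebraically closed valued fields (ACVF). Hils, Kamensky and Rideau [HKR] extended this to $\mathrm{SCVF}_{p,e}$ for finite $e$, with a named $p$-basis or with Hasse derivations. They leave open the pure valued field, for both finite and infinite $e$, remarking that "it seems that one would need new ideas".

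This paper settles all these cases.

### Results

For a $K$-vector space $V$, possibly of infinite dimension, define the following $K$-vector spaces.

* $F_*V$ is $V$ with the scalar multiplication $\lambda\cdot x=\lambda^px$.
* $F^*V=K\otimes_{K,\mathrm{Frob}}V$ is the extension of scalars along Frobenius.
* If $K$ has a derivation $\partial$, then $JV=K[\varepsilon]\otimes_{K,\,1+\varepsilon\partial}V$, where $\varepsilon^2=0$. This is the first prolongation of $V$. Scalars act through the inclusion $K\subseteq K[\varepsilon]$.

An *expression* $E$ is built from the base field by finitely many applications of $\oplus$, $\otimes$ and these operations. It defines a vector space $E(K)$ on which automorphisms of $K$ act semilinearly. The projective space $\mathbb P E(K)$ is a countable union of $\emptyset$-interpretable sets, obtained by bounding the lengths of the tensors involved (Lemma 2.2). We regard these sets as sorts.

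**Theorem A.** *For $1\le e\le\infty$, the theory $\mathrm{SCF}_{p,e}$ eliminates imaginaries in the sorts $\mathbb PE$, where $E$ is built using $\oplus,\otimes,F_*$. Every imaginary is interdefinable with a single line in some $E(K)$.*

By induction, each such $E$ is naturally a direct summand of one of the spaces
$$T_{0,n}=K^n,\qquad T_{m+1,n}=(K^n\oplus F_*T_{m,n})^{\otimes n}.$$
So the projective spaces of this two-parameter family suffice. For example, the coset $x+K^p$ is coded by the line through $(1,\ x\otimes1-1\otimes x)$ in $K\oplus(F_*K)^{\otimes2}$.

**Theorem B.** *The theory $\mathrm{DCF}_p$ eliminates imaginaries in the sorts $\mathbb PE$, where $E$ is built using $\oplus,\otimes,F_*,J$.*

Now let $K$ be valued, with valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. A *standard module* in a $K$-vector space is a submodule
$$I_1x_1\oplus\dots\oplus I_rx_r,$$
where the $x_i$ are linearly independent and each $I_i$ is $K$, $\mathcal O$ or $\mathfrak m$. A *module class* is a standard module up to multiplication by $K^\times$. In particular, lines are module classes.

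**Theorem C.** *For $1\le e\le\infty$, every imaginary of $\mathrm{SCVF}_{p,e}$ is interdefinable with a finite tuple of module classes in spaces $E(K)$, where $E$ is built using $\oplus,\otimes,F_*,F^*$.*

The proof of Theorem C requires a $\mathrm{GL}_n$-equivariant version of the theorem of [HHM]. It is a valued analogue of Hrushovski's result on linear structures over algebraically closed fields [Hr1, Proposition 5.2].

**Theorem D.** *Let $\Omega\models\mathrm{ACVF}$, in any characteristic, and let $V$ be a finite-dimensional $\Omega$-vector space with no distinguished basis or flag. Every imaginary of the two-sorted structure $(\Omega,V)$ is interdefinable with a finite tuple of module classes in spaces built from $\Omega$ and $V$ using $\oplus$ and $\otimes$.*

### Method

The strategy comes from Hils and Rideau-Kikuchi's work on henselian fields of characteristic zero [HR, §4]. They first find a type that is invariant in a reduct. They then construct canonical generators for the missing information, with values in canonical finite-dimensional vector spaces. What remains is a problem about the imaginaries of those vector spaces.

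Their spaces are reductions of lattices. Here the obstacle is that the usual generators, the $\lambda$-functions, depend on a choice of $p$-basis. We replace them by canonical points of projective spaces, built using Frobenius (Section 3).

Our vector spaces need not have flags. We deal with this through a Liouville-type lemma for definable groups (Section 4), together with the coding methods of Hrushovski [Hr2] and Johnson [J]. Section 7 shows that the usual route, through density of definable types, cannot prove Theorem C.

## 2. Preliminaries

The closures dcl and acl include imaginaries, and $\ulcorner X\urcorner$ denotes a code of $X$. We use the following standard observation.

**(∗)** If $\xi\in\operatorname{dcl}(c)$ for a finite tuple $c\in\operatorname{acl}(\xi)$, then $\xi$ is interdefinable with the finite set of conjugates of $c$ over $\xi$.

An extension $L/B$ is *separable* if $B$ and $L^p$ are linearly disjoint over $B^p$. Equivalently, $B$ is closed under the parametrized $\lambda$-functions of $L$. These are definable in the pure field: they return the coefficients $x_\nu$ in an expansion $x=\sum x_\nu^pu^\nu$ with respect to a finite $p$-independent tuple $u$. Elementary extensions are separable.

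**Fact 2.1.**

1. $\mathrm{SCF}_{p,e}$ is complete and stable, and eliminates quantifiers with the parametrized $\lambda$-functions ([De]; see [MZ, §4]).
2. $\mathrm{DCF}_p$ is complete and stable. Its models are differentially perfect, meaning that every constant is a $p$-th power. Isomorphisms between differentially perfect differential subfields are elementary ([Sh], [W]; see [MZ, §6]).
3. $\mathrm{SCVF}_{p,e}$ is complete and eliminates quantifiers with the parametrized $\lambda$-functions and the relation $v(x)\le v(y)$, for every $e\le\infty$ [Ho].

**Lemma 2.2.** *For each expression $E$ there are countably many maps $t:K^n\to E(K)$, called terms, which commute with automorphisms and whose images cover $E(K)$. For any terms $t_1,\dots,t_r$, the relation $\sum\lambda_it_i(x_i)=0$ is $\emptyset$-definable in $(\lambda,x)$.*

*Proof.* Use induction on $E$. For $K$ take the identity, for a direct sum take pairs of terms, and for $F_*E$ take the terms of $E$. Definability is clear in these cases.

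For $\otimes$, $F^*$ and $J$, take finite sums of terms $s\otimes t$, $y\otimes t$ and $(y+\varepsilon z)\otimes t$ respectively. Write $R_t\subseteq K^r$ for the space of linear relations among the values of $t_1,\dots,t_r$. The relations among the $s_i\otimes t_j$ form the space $R_s\otimes K^r+K^r\otimes R_t$. The relations among the $1\otimes t_i$ in $F^*E$ are spanned over $K$ by the $\lambda^p$ with $\lambda\in R_t$. In $JE$ they are spanned over $K[\varepsilon]$ by the $\lambda+\varepsilon\partial\lambda$ with $\lambda\in R_t$. All these conditions are definable. ∎

Hence the lines, or the module classes of a fixed shape, generated by values of fixed terms form an $\emptyset$-interpretable set.

We use three codings by lines in a vector space $W$. All commute with semilinear automorphisms.

**(L1)** A finite tuple of lines is coded by its tensor product.

**(L2)** A subspace $S\subseteq W$ of finite dimension $r$ is coded by the line $\det S=\bigwedge^rS$. We embed $\bigwedge^rW$ in $W^{\otimes r}$ by antisymmetrization, which is injective in every characteristic.

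**(L3)** A Zariski closed subset $Z$ of a finite-dimensional projective subspace of $\mathbb PW$ is coded by a line. This applies in particular to finite sets. Indeed, let $S$ be the span of the lines $\ell^{\otimes d}$ with $\ell\in Z$. If $Z$ is cut out by forms of degree $d$, then $Z=\{\ell:\ell^{\otimes d}\subseteq S\}$, and (L2) applies.

## 3. Canonical generators: Theorems A and B

Let $M$ be a monster model of $\mathrm{SCF}_{p,e}$ or $\mathrm{DCF}_p$. Let $L\succ M$ be $|M|^+$-saturated and strongly $|M|^+$-homogeneous.

A *point* is an $L$-line $b\subseteq E(M)\otimes_ML$, for some expression $E$. Let $M(b)\subseteq L$ be the field generated over $M$ by the ratios of the coordinates of $b$ in an $M$-basis of $E(M)$. It does not depend on the basis, and $M(b\otimes c)=M(b)M(c)$.

For a field $M\subseteq L_1\subseteq L$, let $\operatorname{supp}_{L_1}(b)$ be the smallest $L_1$-subspace of $E(M)\otimes_ML_1$ whose $L$-span contains $b$. It is finite-dimensional. An $L_1$-linear form vanishes on $b$ exactly when it vanishes on this support. Put
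$$V_b=\operatorname{supp}_M(b)\subseteq E(M).$$

### The point $b'$

From now on let $L_1=ML^p$. By separability, $L_1=M\otimes_{M^p}L^p$. So for every $M$-vector space $U$ there is a canonical bijection
$$(F_*U)\otimes_ML\longrightarrow U\otimes_ML_1,\qquad u\otimes\lambda\mapsto u\otimes\lambda^p. \tag{1}$$
It takes $L$-lines to $L^p$-lines.

Let $S=\operatorname{supp}_{L_1}(b)$ have dimension $r$, and let $w\in E(M)^{\otimes r}\otimes_ML_1$ span $\det S$. The vector $w$ is unique up to a scalar in $L_1^\times$. Therefore $w^{\otimes p}$ is unique up to a scalar in $(L^p)^\times$. By (1), it defines a point
$$b'\subseteq F_*\big(E^{\otimes rp}\big)(M)\otimes_ML.$$

**Lemma 3.1.** *The space $S$ is defined over the subfield $M\cdot M(b')^p$ of $L_1$.*

*Proof.* Fix an $M$-basis of $E(M)$ and an $M^p$-basis $(m_i)$ of $M$ containing $1$. Scale $w$ so that one of its coordinates is $1$. Then the coordinates $z_j$ of $w^{\otimes p}$ include $1$ and all the coordinates of $w$.

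Write $z_j=\sum_im_ic_{ij}^p$ with $c_{ij}\in L$. By (1), the $c_{ij}$ are homogeneous coordinates of $b'$. One of them is $1$, so they all lie in $M(b')$. Thus the normalized Plücker coordinates of $S$ lie in $M\cdot M(b')^p$. ∎

### The point $b^\partial$

In the differential case there is a canonical identification
$$J(E(M)\otimes_ML)=JE(M)\otimes_ML.$$
So $Jb$ is a plane in the right-hand space, and $b^\partial=\det Jb$ is a point.

Suppose that $b$ is spanned by $\sum x_iu_i$, where $(u_i)$ is a basis of $E(M)$ and $x_0=1$. Then $Jb$ has the reduced echelon basis
$$\sum x_i(1\otimes u_i)+\sum\partial x_i\,(\varepsilon\otimes u_i),\qquad \sum x_i(\varepsilon\otimes u_i). \tag{2}$$
Hence $M(b^\partial)$ is generated over $M$ by the $x_i$ and the $\partial x_i$.

### The invariants of a type

Let $a\in L^n$. Let $\mathcal A$ be the smallest set of points that contains $[1:a]$ and is closed under $\otimes$ and $b\mapsto b'$. In the differential case, also close under $b\mapsto b^\partial$. The set $\mathcal A$ is countable, and
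$$B=\bigcup_{b\in\mathcal A}M(b)$$
is a directed union of fields.

**Lemma 3.2.** *The extension $L/B$ is separable. In the differential case, $B$ is a differentially perfect differential subfield.*

*Proof.* Put $B_1=MB^p$. Take $b\in\mathcal A$, with coordinates $x_1,\dots,x_s$ normalized so that one of them is $1$. The $L_1$-linear relations among the $x_i$ form the annihilator of $\operatorname{supp}_{L_1}(b)$. By Lemma 3.1, they are spanned by relations with coefficients in $B_1$. Thus
$$\Big(\sum_iB_1x_i\Big)\otimes_{B_1}L_1\longrightarrow L$$
is injective.

Every finite subset of $B$ lies in some $M(b)$. After multiplication by a common denominator, it lies in the $M$-span of the normalized coordinates of some $b^{\otimes d}\in\mathcal A$. Hence $B$ and $L_1$ are linearly disjoint over $B_1$.

An $M^p$-basis of $M$ is both a $B^p$-basis of $B_1$ and an $L^p$-basis of $L_1$. So $L_1=B_1\otimes_{B^p}L^p$. It follows that $B\otimes_{B^p}L^p=B\otimes_{B_1}L_1$ embeds in $L$, which is separability.

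In the differential case, (2) shows that $B$ is closed under $\partial$. Its constants are $B\cap L^p=B^p$. ∎

**Proposition 3.3.** *For $\sigma\in\operatorname{Aut}(M)$, the following are equivalent.*

1. *$\sigma$ fixes $\operatorname{tp}(a/M)$.*
2. *$\sigma$ extends to an automorphism of $L$ that fixes $a$ and every point of $\mathcal A$.*
3. *$\sigma V_b=V_b$ for every $b\in\mathcal A$.*

*Proof.* Assume (1). By homogeneity, $\sigma$ extends to an automorphism of $L$ fixing $a$. The operations generating $\mathcal A$ involve no choices, so they commute with every automorphism of the pair $(L,M)$. This gives (2). Taking supports shows that (2) implies (3).

Assume (3). Let $b\in\mathcal A$ be spanned by $\beta\in E(M)\otimes_ML$. For a linear form $f$ on $E(M)^{\otimes d}$, write $f(\beta)$ for its value at $\beta^{\otimes d}$, and put $f^\sigma=\sigma f\sigma^{-1}$. Since $\sigma$ preserves $V_{b^{\otimes d}}$,
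$$f(\beta)=0\iff f^\sigma(\beta)=0.$$
So $\sigma$ preserves the homogeneous ideal of $b$ over $M$. It therefore extends to an automorphism $\theta_b$ of $M(b)$, given on forms of equal degree by
$$\theta_b\big(f(\beta)/g(\beta)\big)=f^\sigma(\beta)/g^\sigma(\beta).$$
This is the unique embedding $M(b)\to L$ extending $\sigma$ such that $(\sigma\otimes\theta_b)(b)=b$.

By (L1) and this uniqueness, $\theta_{b\otimes c}$ extends both $\theta_b$ and $\theta_c$. The $\theta_b$ thus glue to an automorphism $\theta$ of $B$. Taking $b=[1:a]$ shows that $\theta(a)=a$.

In the differential case, put $\delta=\theta\partial\theta^{-1}$. This is a derivation of $B$ extending $\partial|_M$, so $b^\delta$ can be defined in the same way as $b^\partial$. By transport of structure,
$$b^\partial=(\sigma\otimes\theta)(b^\partial)=\big((\sigma\otimes\theta)b\big)^\delta=b^\delta .$$
By (2), $\delta$ and $\partial$ agree on each $M(b)$. So $\theta$ is a differential automorphism.

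By Lemma 3.2 and Fact 2.1, $\theta$ is elementary. Since it extends $\sigma$ and fixes $a$, the automorphism $\sigma$ fixes $\operatorname{tp}(a/M)$. ∎

In other words, the lines $\det V_b$ form a canonical base of $\operatorname{tp}(a/M)$.

*Proof of Theorems A and B.* Let $\xi\in M^{\mathrm{eq}}$, and let $\pi$ be an $\emptyset$-definable map from $M^n$ onto its sort. By stability, choose $a\in L^n$ such that $\pi(a)=\xi$ and $\operatorname{tp}(a/M)$ is $\operatorname{acl}(\xi)$-definable.

By Proposition 3.3, all the lines $\det V_b$ belong to $\operatorname{acl}(\xi)$. An automorphism fixing these lines fixes $\operatorname{tp}(a/M)$, and hence fixes $\xi$. So $\xi$ is definable over finitely many of them. By (L1), it is definable over a single line in $\operatorname{acl}(\xi)$. By (∗) and (L3), it is interdefinable with a line. ∎

## 4. A Liouville lemma in ACVF

Let $\Omega\models\mathrm{ACVF}$. A set of tuples is *bounded* if the valuations of their entries are bounded below.

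Every definable subgroup $H\le\mathrm{GL}_n(\Omega)$ is closed in the valuation topology. To see this, let $G$ be its Zariski closure. By quantifier elimination, $H$ is a finite union of sets $Z\cap U$, with $Z$ Zariski closed and $U$ open in the valuation topology. One of them meets $G^\circ$ in a Zariski dense set, and then $Z\supseteq G^\circ$. So $H$ has nonempty interior in $G$. It is therefore an open, and hence closed, subgroup of $G$.

The next lemma uses the idea of Peterzil–Steinhorn subgroups [PS]; compare [KSY]. For almost simple groups, boundedness of proper definable open subgroups is proved in [GHM, Proposition 4.1.3].

**Lemma 4.1.** *Let $H\le\mathrm{SL}_m(\Omega)$ be definable and unbounded. There is a nonconstant morphism from $\mathbb A^1$ or $\mathbb A^1\setminus\{0\}$ to $\mathrm{SL}_m$ whose image contains $1$ and lies in $H$.*

*Proof.* Give the Hahn field $\Omega^*=\Omega((\tau^{\mathbb Q}))$ the composite of the $\tau$-adic order and the valuation of $\Omega$. Then $\Omega\prec\Omega^*$. If all entries of $h\in H(\Omega^*)$ have nonnegative order, then $h$ lies in every $\Omega$-definable neighbourhood of its constant term. Since $H$ is closed, that constant term belongs to $H$.

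As $H$ is unbounded, it has a point $\alpha$ over the model $\Omega(\tau)^{\mathrm{alg}}\subseteq\Omega^*$ with an entry of negative order. The completion of the function field $\Omega(\tau,\alpha)$ for the order is $\Omega((t))$. So we may view $\alpha=\alpha(t)$ as a Laurent series with a pole.

For every nonzero $t'\in\Omega^*$ of positive order, the substitution $t\mapsto t'$ is an embedding over $\Omega$ that preserves the composite valuation. By quantifier elimination, $\alpha(t')\in H(\Omega^*)$. Write
$$\beta(u)=\alpha(\tau u)\alpha(\tau)^{-1}=1+\sum_{j\ge j_0}c_j(u)\tau^j .$$
Each $c_j$ is a matrix over $\Omega[u,u^{-1}]$ with $c_j(1)=0$.

*Case 1: $c_j=0$ for all $j<0$.* Then $1+c_0(u)\in H$ for every $u\in\Omega^\times$. Let $At^{-k}$, with $k>0$, be the leading term of $\alpha(t)$. Comparing leading terms in $\alpha(\tau u)=\beta(u)\alpha(\tau)$ gives
$$u^{-k}A=(1+c_0(u))A.$$
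So $1+c_0$ is nonconstant, and it is the required morphism.

*Case 2: $c_j\ne0$ for some $j<0$.* For each of the finitely many such $j$, write
$$c_j(1+x)=d_jx^{n_j}+\text{higher terms},\qquad d_j\ne0,\quad n_j\ge1.$$
Let $\rho>0$ be the maximum of the numbers $-j/n_j$. For $s\in\Omega$, all entries of $\beta(1+s\tau^\rho)\in H(\Omega^*)$ have nonnegative order. Its constant term is
$$1+\sum_{j<0,\ j+\rho n_j=0}d_js^{n_j}\in H.$$
The sum is nonempty and its exponents are distinct. This is the required nonconstant morphism. ∎

**Lemma 4.2.** *Let $H\le\mathrm{GL}_n(\Omega)$ be definable and not Zariski closed. Some regular function on $\mathrm{GL}_n$ is bounded and nonconstant on $H$.*

*Proof.* Let $G$ be the Zariski closure of $H$. Consider all morphisms from irreducible varieties to $G$ whose images contain $1$ and lie in $H$. These images generate a connected algebraic subgroup $H_0\subseteq H$ [Bo, Proposition 2.2]. It is normalized by $H$, and hence by $G$.

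The quotient $G/H_0$ is affine [Bo, Theorem 6.8], so we may embed it in some $\mathrm{SL}_m$. The definable subgroup $H/H_0$ contains no algebraic subgroup of positive dimension, since the identity component of its preimage would lie in $H$ and be larger than $H_0$. By Lemma 4.1 and [Bo, Proposition 2.2], $H/H_0$ is bounded.

Since $H\ne G$, the group $G/H_0$ is nontrivial, and so is its Zariski dense subgroup $H/H_0$. Some matrix entry is therefore bounded and nonconstant on $H/H_0$. Pull it back to $G$ and extend it to $\mathrm{GL}_n$. ∎

## 5. Proof of Theorem D

We may take $\mathcal U=(\Omega,V)$ to be a monster model. Put $n=\dim V$, and let $\Gamma$ and $k$ be the value group and residue field. In this section $W$ ranges over spaces built from $\Omega$ and $V$ using $\oplus$ and $\otimes$. After naming a basis of $V$, the structure is just ACVF. In particular, $\Omega$ is a stably embedded pure valued field.

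Call a tuple *good over $A$* if its type over $\operatorname{acl}(A)$ has a global $\operatorname{acl}(A)$-definable extension. We use the following facts from [J, §§1.4, 2.3, 2.4, 3 and 4.4].

* **(F1)** Definable $\mathcal O$-submodules of finite-dimensional $\Omega$-vector spaces are standard.
* **(F2)** Every nonempty $A$-definable subset of $\Omega^m$ has a point that is good over $A$.
* **(F3)** If $t$ is good over $A$ and $t'$ is good over $At$, then $tt'$ is good over $A$. So is every tuple in $\operatorname{dcl}(Att')$.
* **(F4)** The generic type of a ball is definable over its code. The tensor powers of the generic type $q_{\mathcal O}$ of $\mathcal O$ are symmetric, and $q_{\mathcal O}^{\otimes r}$ is $\mathrm{GL}_r(\mathcal O)$-invariant.

By (F4), a lattice $\Lambda\cong\mathcal O^r$ has a $\ulcorner\Lambda\urcorner$-definable type of *generic bases*. It is obtained by multiplying any basis by a matrix realizing $q_{\mathcal O}^{\otimes r^2}$.

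**Lemma 5.1.** *For each global definable type $q$ on $\mathbb PW$ there is a countable set of module classes such that an automorphism fixes $q$ exactly when it fixes each of these classes.*

*Proof.* Let the vector $a$ span a realization of $q$. As before, write $f(a)$ for $f(a^{\otimes d})$. For a linear form $g$ on $W^{\otimes d}$ with $g(a)\ne0$, put
$$N_g=\{f\in(W^{\otimes d})^\vee: v(f(a))\ge v(g(a))\}.$$
For fixed $d$, these definable modules form a chain that is closed under scaling. Forms whose values are distinct modulo $\Gamma$ are linearly independent. So there are only finitely many classes $[N_g]$ for each $d$.

The classes determine all comparisons $v(f(a))\ge v(f'(a))$ between forms of equal degree. By quantifier elimination, an automorphism fixing all the classes fixes $q$.

Conversely, suppose that $\sigma q=q$. Then $\sigma N_g=N_{g^\sigma}$. The spans of $N_g$ and $N_{g^\sigma}$ are nested and have the same dimension, so they are equal. Hence $v(g(a))-v(g^\sigma(a))$ lies between two elements of $\Gamma$. Its cut is definable. By o-minimality of $\Gamma$, there is a scalar multiple $g'$ of $g^\sigma$ such that $v(g(a))-v(g'(a))$ is zero or infinitesimal over $\Gamma$.

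It follows that $\mathfrak mN_g=\mathfrak mN_{g'}$. The $k$-spaces $N_g/\mathfrak mN_g$ and $N_{g'}/\mathfrak mN_{g'}$ are then nested. They have the same finite dimension, because $N_{g'}$ is a multiple of $\sigma N_g$. So $N_g=N_{g'}$, and $\sigma$ fixes $[N_g]$.

Finally, replace each $N_g$ by
$$N_g^\perp=\{x\in W^{\otimes d}:f(x)\in\mathfrak m\text{ for all }f\in N_g\}.$$
In dual bases, this operation exchanges the summands $\Omega$ and $0$, and the summands $\mathcal O$ and $\mathfrak m$. So $[N_g^\perp]$ is a module class in $W^{\otimes d}$ that is interdefinable with $[N_g]$. ∎

**Lemma 5.2.** *For every imaginary $\xi$ there is a line $u$ in some $W$ such that $u$ is good over $\xi$ and $\xi\in\operatorname{dcl}(u)$.*

*Proof.* Let $\mathcal F$ be the affine variety of bases $b:\Omega^n\to V$, with its right action of $\mathrm{GL}_n$. Write $\xi=\pi(b_0,c)$, where $\pi$ is $\emptyset$-definable, $b_0\in\mathcal F$ and $c\in\Omega^m$. By (F2), we may take $c$ to be good over $\xi$. Put $X=\{b\in\mathcal F:\pi(b,c)=\xi\}$.

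Consider the pairs $(t,C)$ in which $t$ is a finite imaginary tuple containing $c$, $t$ is good over $\xi$, and $C\subseteq X$ is nonempty and $\xi t$-definable. Choose such a pair with the Zariski closure of $C$ minimal. By (F3), we may enlarge $t$ by any tuple that is good over $\xi t$.

*We may assume that $C$ is a coset.* For $b\in C$, put $C_b=\{g\in\mathrm{GL}_n(\Omega):bg\in C\}$. These sets are left translates of one another, so they are instances $\varphi(\Omega,z)$ of a single ACVF formula. By (F2), choose $z$ good over $\xi t$ such that
$$C'=\{b\in C:C_b=\varphi(\Omega,z)\}$$
is nonempty.

Fix $b\in C'$ and let $H=\{g:gC_b=C_b\}$. Since $1\in C_b$ and $C_{bg}=g^{-1}C_b$, we have $C'=bH$. Replace $(t,C)$ by $(tz,C')$. The Zariski closure is still minimal.

*The set $C$ is Zariski closed in $\mathcal F$.* Suppose not. By Lemma 4.2, some regular function on $\mathcal F$ is bounded and nonconstant on $C$. Say it has degree at most $d$ in the entries of $b$ and $b^{-1}$. This degree bound does not depend on the choice of coordinates on $V$.

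Let $R$ be the space of bounded functions on $C$ that are restrictions of regular functions of degree at most $d$. It is a finite-dimensional vector space, interpretable over $\xi t$. The module
$$\Lambda=\{f\in R:f(C)\subseteq\mathcal O\}$$
spans $R$ and contains no line. Moreover, $\mathfrak mf\subseteq\Lambda$ implies $f\in\Lambda$. By (F1), $\Lambda$ is a lattice.

Adjoin to $t$ a generic basis $(f_1,\dots,f_r)$ of $\Lambda$. Then use (F2) to adjoin a good point of $(f_1,\dots,f_r)(C)\subseteq\Omega^r$. Every element of $R$ is constant on the fibre over this point. Since some element of $R$ is nonconstant on $C$, this fibre has strictly smaller Zariski closure than $C$. This contradicts minimality.

So $C$ is interdefinable with its Zariski closure in $\mathbb P(\Omega\oplus V^n)$. By (L3), it is interdefinable with a line $\ell$. Since $\xi=\pi(b,c)$ for all $b\in C$, we have $\xi\in\operatorname{dcl}(c,\ell)$. Take $u=[1:c]\otimes\ell$. This line belongs to $\operatorname{dcl}(\xi t)$, so it is good over $\xi$. ∎

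*Proof of Theorem D.* Let $u$ be given by Lemma 5.2, and let $q$ be a global $\operatorname{acl}(\xi)$-definable extension of its type. Every automorphism fixing $q$ fixes $\xi$. By Lemma 5.1, $\xi$ is definable over finitely many module classes in $\operatorname{acl}(\xi)$. By (∗), it is interdefinable with a finite set $D$ of conjugate tuples of module classes.

It now suffices to find a *$\xi$-definable* type on some $\mathbb PW$ whose realizations have $\xi$ in their definable closure. Lemma 5.1 then gives module classes in $\operatorname{dcl}(\xi)$ over which $\xi$ is definable. We adapt Johnson's argument for finite sets [J].

Consider first one module class $[N]$. Write $N=U\oplus\bigoplus_{i\le s}I_ie_i$, where $U$ is the largest subspace contained in $N$ and each $I_i$ is $\mathcal O$ or $\mathfrak m$. Put
$$N^+=\{x:\mathfrak mx\subseteq N\}=U\oplus\bigoplus_{i\le s}\mathcal Oe_i.$$
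Let $(x_1,\dots,x_s)$ be a generic basis of the lattice $N^+/U$, and let $\omega$ span $\det U$. Define $y$ and $z$ as follows.

* $y$ is the pair of lines $\det U$ and $\Omega\cdot(\omega\wedge x_1,\dots,\omega\wedge x_s)$. The second line is omitted if $s=0$.
* $z$ is the reduced echelon matrix, over $k$, of the subspace $N/\mathfrak mN^+$ of $N^+/\mathfrak mN^+$ in the basis induced by the $x_i$.

Scaling $N$ and all the $x_i$ by the same scalar changes neither $y$ nor $z$. So the global type of $(y,z)$ depends only on $[N]$. Conversely, $y$ determines $U$ and determines the $x_i$ up to a common scalar. Hence $(y,z)$ determines $[N]$.

By taking products of these types and using (L1), we obtain for each $c\in D$ a canonical $c$-definable type $q_c$ on one fixed set $\mathbb PW\times k^l$. One $\emptyset$-definable function recovers $c$ from any realization of $q_c$. Each $q_c$ is a pushforward of a power of $q_{\mathcal O}$, so these types commute with one another.

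Realize $\bigotimes_{c\in D}q_c$ over $\mathcal U$, and let $D'$ be the resulting unordered finite set. Then $\operatorname{tp}(\ulcorner D'\urcorner/\mathcal U)$ is $\xi$-definable, and $\xi\in\operatorname{dcl}(\ulcorner D'\urcorner)$.

Let $P$ be the monic squarefree polynomial whose roots are the residue field elements occurring as coordinates in $D'$. Lift it to a monic polynomial $\widetilde P$, choosing the coefficients successively generic in their residue classes. By (F4), the type of $(\ulcorner D'\urcorner,\widetilde P)$ over $\mathcal U$ is still $\xi$-definable.

Reduction maps the roots of $\widetilde P$ bijectively onto the roots of $P$. So $D'$ lifts, definably over $(\ulcorner D'\urcorner,\widetilde P)$, to a finite set $D''$ of points of $\mathbb PW\times\mathbb A^l$. By (L1) and (L3), $D''$ is coded by a line. The type of this line over $\mathcal U$ is $\xi$-definable. The line determines $D'$, and hence $\xi$. ∎

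## 6. Proof of Theorem C

Let $(M,v)$ be a monster model of $\mathrm{SCVF}_{p,e}$, and put $\Omega=M^{\mathrm{alg}}$. The extension $\Omega/M$ is purely inseparable, so the valuation and all automorphisms extend uniquely to $\Omega$. The two fields have the same value group. For an $M$-vector space $V$, write $V_\Omega=V\otimes_M\Omega$.

Extension of scalars $N\mapsto\mathcal O_\Omega N$ identifies the standard modules in $V$ with the standard modules in $V_\Omega$ whose generating vectors can be chosen in $V$. Its inverse is intersection with $V$. Since the value groups agree, it is also injective on module classes.

**Lemma 6.1.** *Let $V\subseteq E(M)$ be finite-dimensional, and let $\eta$ be an imaginary of $(\Omega,V_\Omega)$. There is a finite tuple $c$ of module classes over $M$, in the sorts of Theorem C, such that for every $\sigma\in\operatorname{Aut}(M,v)$,*
$$\sigma c=c\iff\sigma V=V\text{ and }\sigma\eta=\eta.$$

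*Proof.* By Theorem D, $\eta$ is interdefinable with finitely many classes $[N]$. Here $N\subseteq W_\Omega$, and $W$ is built from $M$ and $V$ using $\oplus$ and $\otimes$. Choose $r$ such that $N$ has generating vectors in $W\otimes_MM^{1/p^r}$. The map
$$W_\Omega\longrightarrow\big((F^*)^rW\big)_\Omega,\qquad x\otimes\lambda\mapsto(1\otimes x)\otimes\lambda^{p^r},$$
is a bijection. It is semilinear for the $r$-th power of Frobenius, and it commutes with every $\sigma$ that preserves $V$.

This map takes $N$ to a standard module with generating vectors in $(F^*)^rW$. The image therefore corresponds to a module class over $M$. This class lies in an allowed sort, since $\oplus$, $\otimes$ and $F^*$ preserve inclusions. Let $c$ consist of these classes together with $\det V$. ∎

Let $\xi\in M^{\mathrm{eq}}$, and let $\pi$ be an $\emptyset$-definable map from $M^n$ onto its sort. Take $L\succ M$ to be $|M|^+$-saturated, with strongly $|M|^+$-homogeneous field reduct. A sufficiently large special model has these properties.

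**Step 1: an invariant type in the field reduct.** We claim that there is $a\in L^n$ with $\pi(a)=\xi$ whose pure field type over $M$ is invariant under $\operatorname{Aut}(M,v/\operatorname{acl}(\xi))$.

Let $\Delta$ be a finite set of field formulas. These formulas are stable. The $\Delta$-types over $M$ consistent with $\pi(x)=\xi$ form a nonempty closed $\xi$-invariant set, which has finitely many points of maximal Cantor–Bendixson rank. Those points are definable and have finite orbits over $\xi$, so they are $\operatorname{acl}(\xi)$-definable. Invariance of the $\Delta$-part of a type is a closed condition, so compactness proves the claim.

Form $\mathcal A$, $B$ and the spaces $V_b$ for this $a$, working in the field reduct. By Proposition 3.3, every $\det V_b$ lies in $\operatorname{acl}(\xi)$.

**Step 2: a definable set in a linear structure.** Let $w$ be any valuation on the field $L$ that extends $v|_M$. Then $(L,w)\models\mathrm{SCVF}_{p,e}$ and $L/M$ is separable. By Fact 2.1, $(M,v)\prec(L,w)$. We also write $w$ for its unique extension to $L^{\mathrm{alg}}$.

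Express $\pi(x)=\xi$ by a quantifier-free formula over $M$ with $\lambda$-functions. The values at $a$ of its finitely many terms do not depend on $w$. By Lemma 3.2 they lie in $B$, and hence in $M(b)$ for a single $b\in\mathcal A$.

Put $V=V_b$, and let $Z\subseteq\mathbb P(V_\Omega)$ be the locus of $b$ over $\Omega$. Writing the values of the terms as rational functions of $b$ gives an $M$-definable set $Y\subseteq Z$, in the sense of ACVF, such that for every $w$ as above,
$$(L,w)\models\pi(a)=\xi\iff(L^{\mathrm{alg}},w)\models b\in Y. \tag{3}$$

An $\Omega$-definable set $Y'\subseteq Z$ is Zariski dense in $Z$ exactly when $b\in Y'$ for some $w$. One direction holds because $b$ is generic in $Z$. For the other, a dense $Y'$ contains a generic point of $Z$ in an elementary extension of $\Omega$. Transport the valuation from that point to $\Omega(b)$, and extend it to $L^{\mathrm{alg}}$. Quantifier elimination gives $b\in Y'$ for this valuation.

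Let $\eta$ be the class of the pair $(Z,Y)$, where $Y$ is taken modulo sets that are not Zariski dense in $Z$. The dimension of the Zariski closure is definable in families in ACVF [vdD]. So $\eta$ is an imaginary of $(\Omega,V_\Omega)$.

**Step 3: comparison of $\xi$ and $\eta$.** Suppose that $\sigma\in\operatorname{Aut}(M,v)$ preserves $V_d$ for every $d\in\mathcal A$. We claim that
$$\sigma\xi=\xi\iff\sigma\eta=\eta. \tag{4}$$

By Proposition 3.3, $\sigma$ extends to a *field* automorphism of $L$ fixing $a$ and $b$. So $\sigma Z=Z$. This field automorphism permutes the valuations $w$ extending $v|_M$. Applying it to (3) gives, for every $w$,
$$(L,w)\models\pi(a)=\sigma\xi\iff(L^{\mathrm{alg}},w)\models b\in\sigma Y.$$

Now apply the density criterion of Step 2 to the symmetric difference of $Y$ and $\sigma Y$. It shows that $\sigma\eta=\eta$ exactly when the conditions $\pi(a)=\xi$ and $\pi(a)=\sigma\xi$ are equivalent for every $w$. The first condition holds for the original valuation of $L$. So this equivalence holds exactly when $\sigma\xi=\xi$, which proves (4).

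**Step 4: conclusion.** Let $c$ be given by Lemma 6.1 for $(V,\eta)$. By Step 1 and (4), every automorphism fixing $\operatorname{acl}(\xi)$ fixes $c$. Thus $c\in\operatorname{acl}(\xi)$. By (4) again, every automorphism fixing $c$ and all the lines $\det V_d$ fixes $\xi$.

So $\xi$ is definable over finitely many module classes in $\operatorname{acl}(\xi)$. By (∗), it is interdefinable with a finite set $D$ of tuples of module classes.

By taking a direct sum, we may assume that all these modules lie in one $E(M)$. Their joint span $V'$ is finite-dimensional, and every automorphism preserving $D$ preserves $V'$. Extension of scalars turns $D$ into an imaginary $\eta'$ of $(\Omega,V'_\Omega)$. An automorphism preserves $D$ exactly when it preserves $V'$ and $\eta'$. Lemma 6.1 therefore gives a finite tuple of module classes that is interdefinable with $D$, and so with $\xi$. ∎

## 7. Definable types are not dense

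With Hasse derivations and finite $e$, every nonempty definable set $X$ contains an $\operatorname{acl}(\ulcorner X\urcorner)$-definable type [HKR, Theorem B]. This fails in the pure valued field.

**Proposition 7.1.** *Let $M$ be a monster model of $\mathrm{SCVF}_{p,e}$ with $2\le e\le\infty$, and let $u=(u_1,u_2)$ be $p$-independent. The set $X=M^p(u)\setminus M^p$ contains no global $\operatorname{acl}(\ulcorner X\urcorner)$-definable type.*

*Proof.* Fix a small, algebraically closed, nontrivially valued subfield $K_0\subseteq\bigcap_rM^{p^r}$. The tuple $u$ is algebraically independent over $K_0$. Recall that $M^p$ is dense in $M$, since a separably closed nontrivially valued field is dense in its algebraic closure.

Let $g\in\mathrm{SL}_2(K_0)$. By density and saturation, choose $c\in(M^p)^2$ such that $u'=gu+c$ is close enough to $u$ that $v(P(u'))=v(P(u))$ for every polynomial $P$ over $K_0$. Both tuples are $p$-independent, so $M$ is separable over $K_0(u)$ and over $K_0(u')$. By Fact 2.1, some $\sigma_g\in\operatorname{Aut}(M,v/K_0)$ sends $u$ to $u'$. It preserves $X$.

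Consider the definable map
$$X\to\mathbb P^1,\qquad z\mapsto[\partial z/\partial u_1:\partial z/\partial u_2],$$
where the derivatives are taken over $M^p$. For a global type $q$ on $X$, let $r(q)$ be the ACVF type over $K_0$ of its image. The chain rule gives $r(\sigma_gq)=g^{\mathsf T}r(q)$.

The type $r(q)$ is determined by membership in balls. It thus depends only on the restriction of $q$ to the instances of finitely many formulas. If $q$ were $\operatorname{acl}(\ulcorner X\urcorner)$-definable, then $r(q)$ would have a finite $\mathrm{SL}_2(K_0)$-orbit. This group has no proper subgroup of finite index, so $r(q)$ would be fixed.

But a type fixed by all translations lies outside every bounded $K_0$-ball, and such a type is moved by $z\mapsto-1/z$. This is a contradiction. ∎

## References

[Ba] C. Bartnick, *Stationarity and elimination of imaginaries in stable and simple theories*, Fund. Math. 270 (2025), 277–299.

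[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[De] F. Delon, *Idéaux et types sur les corps séparablement clos*, Mém. Soc. Math. France 33 (1988).

[vdD] L. van den Dries, *Dimension of definable sets, algebraic boundedness and Henselian fields*, Ann. Pure Appl. Logic 45 (1989).

[GHM] J. Gismatullin, I. Halupczok and D. Macpherson, *On simple groups definable in some valued fields*, arXiv:2601.08423.

[HHM] D. Haskell, E. Hrushovski and D. Macpherson, *Definable sets in algebraically closed valued fields: elimination of imaginaries*, J. Reine Angew. Math. 597 (2006).

[HKR] M. Hils, M. Kamensky and S. Rideau, *Imaginaries in separably closed valued fields*, Proc. London Math. Soc. 116 (2018), 1457–1488.

[HR] M. Hils and S. Rideau-Kikuchi, *Un principe d'Ax-Kochen-Ershov imaginaire*, arXiv:2109.12189.

[Ho] J. Hong, *Separably closed valued fields: quantifier elimination*, J. Symbolic Logic 81 (2016).

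[Hr1] E. Hrushovski, *Groupoids, imaginaries and internal covers*, arXiv:math/0603413.

[Hr2] E. Hrushovski, *Imaginaries and definable types in algebraically closed valued fields*, in *Valuation Theory in Interaction*, EMS, 2014.

[J] W. Johnson, *On the proof of elimination of imaginaries in algebraically closed valued fields*, arXiv:1406.3654.

[KSY] M. Kamensky, S. Starchenko and J. Ye, *Peterzil–Steinhorn subgroups and μ-stabilizers in ACF*, J. Inst. Math. Jussieu 22 (2023).

[MZ] A. Martin-Pizarro and M. Ziegler, *Equational theories of fields*, arXiv:1702.05735.

[MW] M. Messmer and C. Wood, *Separably closed fields with higher derivations I*, J. Symbolic Logic 60 (1995).

[PS] Y. Peterzil and C. Steinhorn, *Definable compactness and definable subgroups of o-minimal groups*, J. London Math. Soc. 59 (1999).

[Sh] S. Shelah, *Differentially closed fields*, Israel J. Math. 16 (1973).

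[W] C. Wood, *The model theory of differential fields revisited*, Israel J. Math. 25 (1976).
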